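# Uniqueness of Group Lifting Factorizations: A Proof by Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Brislawn's theorem that irreducible lifting factorizations in a $\mathscr D$-invariant, order-increasing group lifting structure are unique modulo rescaling. The proof rests on one observation: among all filter banks within one lifting step of an irreducible cascade, the one of least polyphase order is the cascade with its last step removed. Repeated minimization therefore reads the factorization off the transfer matrix. No reduction of words and no argument by contradiction is needed. The theorem is obtained with its original hypotheses and all of its conclusions, together with a formula for the lifting steps.

## I. Introduction

This paper concerns lifting factorizations of two-channel FIR perfect reconstruction filter banks. Every unimodular polyphase matrix is a product of lifting matrices and a gain scaling matrix [7], generally in many ways. Brislawn [1] restricted the admissible factors by means of a *group lifting structure* and proved that, under two hypotheses, only a rescaling ambiguity remains. That result, [1, Theorem 1], underlies the uniqueness of linear phase lifting factorizations, including the whole-sample symmetric factorizations of JPEG 2000 [2], and the description of the associated groups as free and semidirect products [3]. We give a simpler proof of it.

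### A. Technical Approach

The proof in [1] plays two factorizations against each other. It ranks their bases by order, inverts and conjugates one cascade, and joins it to the other. It then reduces the resulting word by repeated merging and cancellation, shows by contradiction that no letter survives, and concludes that the letters cancelled in pairs.

We examine a single cascade, one step at a time. The order-increasing hypothesis says that each partial product has the least order in a certain coset. It follows that a map $\pi$, defined without reference to any factorization, deletes the last lifting step. The partial products of every irreducible factorization of $\mathbf H$ are thus $\mathbf H,\pi(\mathbf H),\pi^2(\mathbf H),\dots$, and this is the theorem.

#### 1) Comparison to Other Work

The theorem and all the notions in Section II come from [1]. As far as we know, the argument given there is the only previous proof; the theorem is applied or surveyed in [2]–[4]. The uniqueness results in [5] address a different question, that of degree-reducing causal complements.

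Removing lifting steps so as to lower the order is a familiar way to prove *existence* of factorizations, as in the Euclidean algorithm [7] and the downlifting recursion of Brislawn and Wohlberg [6]. Choosing shortest coset representatives is a standard device in combinatorial group theory [8], and the picture behind our proof is the classical one of descending a tree toward its root [9]. Our contribution is to use these ideas to replace the cancellation argument of [1]. The proof quotes no result from any of these sources.

#### 2) Outline of the Paper

Section II collects definitions. Section III contains the proof, followed by two examples. Section IV concludes.

## II. Filter Banks and Group Lifting Structures

### A. Polyphase Order and Gain Scaling

Filter banks are represented by polyphase matrices in $\mathscr N\equiv SL(2,\mathbb C[z,z^{-1}])$, and we usually suppress the variable $z$. The scalar filters of $\mathbf A\in\mathscr N$ are $A_i(z)\equiv A_{i0}(z^2)+zA_{i1}(z^2)$ for $i=0,1$. If $\mathbf A=\sum_{n=c}^{d}\mathbf a(n)z^{-n}$ with $\mathbf a(c),\mathbf a(d)\ne\mathbf 0$, then $\operatorname{order}(\mathbf A)\equiv d-c$.

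For a constant $K\neq0$, put $\mathbf D_K\equiv\operatorname{diag}(1/K,K)$ and $\gamma_K\mathbf A\equiv\mathbf D_K\mathbf A\mathbf D_K^{-1}$. Multiplying rows by nonzero constants does not affect supports, so

$$\operatorname{order}(\mathbf D_K\mathbf A)=\operatorname{order}(\mathbf A).\tag{1}$$

### B. Group Lifting Structures

**Definition 1.** A *group lifting structure* $\mathfrak S=(\mathscr D,\mathscr U,\mathscr L,\mathfrak B)$ consists of a group $\mathscr D$ of matrices $\mathbf D_K$, groups $\mathscr U,\mathscr L<\mathscr N$ of upper and lower triangular matrices with unit diagonal, and a set $\mathfrak B\subset\mathscr N$ of *bases*. A *factorization in $\mathfrak S$* is an expression

$$\mathbf H=\mathbf D_K\,\mathbf S_{N-1}\cdots\mathbf S_0\,\mathbf B\tag{2}$$

with $N\geq0$, $\mathbf D_K\in\mathscr D$, $\mathbf S_i\in\mathscr U\cup\mathscr L$ and $\mathbf B\in\mathfrak B$. The factorization, or its *cascade* $\mathbf S_{N-1}\cdots\mathbf S_0\mathbf B$, is *irreducible* if no $\mathbf S_i$ equals $\mathbf I$ and the $\mathbf S_i$ alternate between $\mathscr U$ and $\mathscr L$.

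**Definition 2.** $\mathfrak S$ is *$\mathscr D$-invariant* if $\gamma_K\mathscr U=\mathscr U$ and $\gamma_K\mathscr L=\mathscr L$ for all $\mathbf D_K\in\mathscr D$. It is *order-increasing* if, for every irreducible cascade, the orders of $\mathbf B,\ \mathbf S_0\mathbf B,\ \mathbf S_1\mathbf S_0\mathbf B,\dots$ increase strictly.

## III. Uniqueness by Descent

### A. The Descent Map

**Definition 3.** A member of a set of matrices is *lowest* if all other members have strictly greater order. For $\mathbf A\in\mathscr N$, let $\pi(\mathbf A)$ be the lowest member of $\mathscr U\mathbf A\cup\mathscr L\mathbf A$, when there is one.

**Lemma 1.** *Let $\mathfrak S$ be $\mathscr D$-invariant and order-increasing, let (2) be irreducible, and put*

$$\mathbf X_n\equiv\mathbf D_K\,\mathbf S_{n-1}\cdots\mathbf S_0\,\mathbf B,\qquad 0\le n\le N.$$

*Then $\pi(\mathbf X_0)=\mathbf X_0$, and $\pi(\mathbf X_n)=\mathbf X_{n-1}$ for $1\le n\le N$.*

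*Proof.* For $\mathscr G=\mathscr U$ or $\mathscr L$,

$$\mathbf X_n\text{ is lowest in }\mathscr G\mathbf X_n\quad\text{if } n=0\text{ or }\mathbf S_{n-1}\notin\mathscr G.\tag{3}$$

Indeed, by $\mathscr D$-invariance any other member is $\mathbf D_K\mathbf T\,\mathbf S_{n-1}\cdots\mathbf S_0\mathbf B$ with $\mathbf I\ne\mathbf T\in\mathscr G$. This cascade is irreducible, so the extra step raises the order; by (1) the gain has no effect. In particular $\pi(\mathbf X_0)=\mathbf X_0$.

For $n\ge1$, let $\mathscr G$ be the group containing $\mathbf S_{n-1}$ and let $\mathscr G'$ be the other. Since $\mathbf X_n=(\gamma_K\mathbf S_{n-1})\mathbf X_{n-1}\in\mathscr G\mathbf X_{n-1}$,

$$\mathscr U\mathbf X_n\cup\mathscr L\mathbf X_n=\mathscr G\mathbf X_{n-1}\cup\mathscr G'\mathbf X_n .$$

The steps alternate, so by (3) the two cosets on the right have lowest members $\mathbf X_{n-1}$ and $\mathbf X_n$. Of these, $\mathbf X_{n-1}$ has the smaller order. ∎

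### B. The Uniqueness Theorem

**Theorem 1** (Brislawn [1, Theorem 1]). *Let $\mathfrak S$ be a $\mathscr D$-invariant, order-increasing group lifting structure, and let*

$$\mathbf H=\mathbf D_K\,\mathbf S_{N-1}\cdots\mathbf S_0\,\mathbf B=\mathbf D_{K'}\,\mathbf S'_{N'-1}\cdots\mathbf S'_0\,\mathbf B'$$

*be irreducible factorizations in $\mathfrak S$. Then, with $\alpha\equiv K/K'$,*

$$N'=N,\qquad\mathbf B'=\mathbf D_\alpha\mathbf B,\qquad\mathbf S'_i=\gamma_\alpha\mathbf S_i\quad(0\le i<N).\tag{4}$$

*Suppose further that at some point $z_0$ either $B_{ij}(z_0)=B'_{ij}(z_0)\ne0$ for some matrix entry, or $B_i(z_0)=B'_i(z_0)\neq0$ for one of the scalar filters. Then $K'=K$, $\mathbf B'=\mathbf B$, and $\mathbf S'_i=\mathbf S_i$ for all $i$.*

*Proof.* By Lemma 1, the sequence $\mathbf H,\pi(\mathbf H),\pi^2(\mathbf H),\dots$ is

$$\mathbf X_N,\ \dots,\ \mathbf X_1,\ \mathbf X_0,\ \mathbf X_0,\ \dots,$$

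where $\mathbf X_N,\dots,\mathbf X_0$ are distinct because their orders are. Hence $\mathbf H$ determines $N$ and every $\mathbf X_n$. It therefore determines

$$\mathbf D_K\mathbf B=\mathbf X_0\qquad\text{and}\qquad\gamma_K\mathbf S_i=\mathbf X_{i+1}\mathbf X_i^{-1}.\tag{5}$$

So $N'=N$, $\mathbf D_{K'}\mathbf B'=\mathbf D_K\mathbf B$ and $\gamma_{K'}\mathbf S'_i=\gamma_K\mathbf S_i$, which is (4).

Finally, $\mathbf D_\alpha$ multiplies each matrix entry and each scalar filter by $\alpha$ or $1/\alpha$. A shared nonzero value thus forces $\alpha=1$, and (4) makes the factorizations identical. ∎

*Remarks.* The proof identifies the factors as well as showing that they are unique. The number of steps is the least $N$ with $\pi^{N+1}(\mathbf H)=\pi^N(\mathbf H)$. Formula (5), with $\mathbf X_n=\pi^{N-n}(\mathbf H)$, then gives the base and the steps up to rescaling. The greedy rule of always lowering the order as far as one lifting step allows therefore recovers the factorization of any $\mathbf H$ generated by such a structure, without knowledge of $\mathfrak B$. We make no claim about the cost of the minimization.

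### C. Examples

**Example 1.** *Descent for the 5-tap/3-tap filter bank.* The whole-sample symmetric structure, for which $\mathfrak B=\{\mathbf I\}$, is shown in [2] to satisfy both hypotheses. For the LeGall–Tabatabai filter bank the descent is

$$\begin{bmatrix}(-z+6-z^{-1})/8&(1+z^{-1})/4\\-(z+1)/2&1\end{bmatrix}\ \overset{\pi}{\longmapsto}\ \begin{bmatrix}1&0\\-(z+1)/2&1\end{bmatrix}\ \overset{\pi}{\longmapsto}\ \mathbf I,$$

with orders $2,1,0$. Formula (5) returns the lifting filters $-(z+1)/2$ and $(1+z^{-1})/4$.

**Example 2.** *$\mathscr D$-invariance cannot be omitted.* Write $\upsilon(F)\equiv\left[\begin{smallmatrix}1&F\\0&1\end{smallmatrix}\right]$, $\mathbf S\equiv\upsilon(z+z^{-1})$ and $\alpha\equiv\sqrt{3/2}$. Take $\mathscr D=\{\mathbf D_K:K\in\mathbb R\setminus\{0\}\}$, $\mathscr U=\{\mathbf S^k:k\in\mathbb Z\}$ and $\mathscr L=\{\mathbf I\}$, with the two bases

$$\mathbf B=\upsilon(z/2),\qquad\mathbf B'=\upsilon(-z^{-1}/3)\,\mathbf D_\alpha .$$

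Irreducible cascades have at most one step. Both bases have order 1, while $\mathbf S^k\mathbf B$ and $\mathbf S^k\mathbf B'$ have order 2 for $k\ne0$, so the structure is order-increasing. Nevertheless

$$\mathbf D_\alpha\mathbf S\mathbf B=\upsilon(z+2z^{-1}/3)\,\mathbf D_\alpha=\mathbf S\mathbf B',$$

although $\mathbf D_\alpha\mathbf B=\upsilon(z/3)\mathbf D_\alpha\neq\mathbf B'$. Thus (4) fails.

## IV. Conclusions

In a $\mathscr D$-invariant, order-increasing group lifting structure, the last step of an irreducible cascade is undone by minimizing the polyphase order over two cosets. Iterating this operation makes the scaled partial products functions of the transfer matrix, which proves the uniqueness theorem of [1] in full. The applications in [2] and [3] are unaffected, and verifying the order-increasing hypothesis for a particular structure remains a separate task.

## References

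[1] C. M. Brislawn, "Group lifting structures for multirate filter banks I: Uniqueness of lifting factorizations," *IEEE Trans. Signal Process.*, vol. 58, 2010. arXiv:1310.2206.

[2] C. M. Brislawn, "Group lifting structures for multirate filter banks II: Linear phase filter banks," *IEEE Trans. Signal Process.*, vol. 58, 2010. arXiv:1310.2208.

[3] C. M. Brislawn, "Group-theoretic structure of linear phase multirate filter banks," *IEEE Trans. Inf. Theory*, vol. 59, 2013. arXiv:1309.7665.

[4] C. M. Brislawn, "On the group-theoretic structure of lifted filter banks," 2013. arXiv:1310.0530.

[5] C. M. Brislawn, "Factoring perfect reconstruction filter banks into causal lifting matrices: A Diophantine approach," *J. Comput. Algebra*, vol. 12, 100024, 2024. arXiv:1902.09040.

[6] C. M. Brislawn and B. Wohlberg, "The polyphase-with-advance representation and linear phase lifting factorizations," *IEEE Trans. Signal Process.*, vol. 54, 2006.

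[7] I. Daubechies and W. Sweldens, "Factoring wavelet transforms into lifting steps," *J. Fourier Anal. Appl.*, vol. 4, no. 3, pp. 247–269, 1998.

[8] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*. Springer, 1977.

[9] J.-P. Serre, *Trees*. Springer, 1980.
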